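\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}

\title[Sharp BvM theorems for compound Poisson processes]{Bernstein--von Mises theorems for compound Poisson processes: sharp threshold, adaptation and aliasing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A periodic compound Poisson process is observed at $n$ times with spacing $\Delta$, and the logarithm of its L\'evy density is given a uniform wavelet series prior of dimension $2^J$. For fixed $\Delta$ and H\"older smoothness $s>5/2$, Nickl and S\"ohl proved supremum norm contraction up to logarithmic factors and a multi-scale Bernstein--von Mises theorem. We obtain the exact minimax contraction rate for every $s>0$, at low and at high frequency. We show that the Bernstein--von Mises theorem holds, with optimal multi-scale weights, if and only if $2^J\sqrt{\Delta/n}\to0$. For fixed $\Delta$ and $2^J\approx n^{1/(2s+1)}$ this means $s>1/2$. Otherwise the posterior has an explicit bias of order $2^J/n$, which is non-zero at every true density. A spike-and-slab prior gives both the rate and the Gaussian limit without knowledge of $s$, and after a change of link function it does so for every $s>0$. Finally, when $\Delta$ is so large that several L\'evy densities generate the same data, the posterior selects those with the smallest geometric mean.
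\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Discrete observations of a compound Poisson process do not reveal how many jumps occurred between two observation times. Recovering the L\'evy measure from such data, known as decompounding, is a non-linear inverse problem. Its frequentist theory is well developed, see \cite{BG03,NR12,T15,NRST16,C18a,C18b}. On the Bayesian side, \cite{GMS15,GMS18} give contraction rates for the law of the increments in Hellinger distance, and \cite{GMM20} treats integer-valued jumps.

For the L\'evy density itself, the strongest Bayesian results known to us are those of Nickl and S\"ohl \cite{NS}. They consider the process on the circle, a fixed observation distance $\Delta$, and a uniform wavelet series prior for the log-density, truncated at dimension $2^J\approx n^{1/(2s+1)}$. The true density $\nu_0$ lies in $C^s$ with $s>5/2$, and every L\'evy measure in the support of the prior has intensity below $\pi/\Delta$. They prove contraction in supremum norm at the rate $n^{-s/(2s+1)}\log^{a}n$ for any $a>3$, and a Bernstein--von Mises theorem in multi-scale spaces whose weights satisfy $\omega_l/l^4\to\infty$. They suggest that $s>5/2$ might be replaced by $s>1/2$, and they leave adaptation and high-frequency sampling open.

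The present paper answers these questions. Let $T=n\Delta$, where $\Delta$ may tend to zero.
\begin{enumerate}[(i)]
\item For every $s>0$ the posterior contracts in supremum norm at the rate $\sqrt{2^J\log T/T}$. A suitable $J$ gives the minimax rate $(\log T/T)^{s/(2s+1)}$, and so does a spike-and-slab prior that does not depend on $s$ (Theorem~\ref{thm:rate}).
\item The Bernstein--von Mises theorem holds for all weights with $\omega_l/\sqrt l\to\infty$ if $\Delta 2^J/\sqrt T\to0$, and otherwise it fails at every $\nu_0$. We find the limit in all cases (Theorem~\ref{thm:bvm}). In the setting of \cite{NS} the condition is $s>1/2$.
\item The spike-and-slab prior satisfies the Bernstein--von Mises theorem for all $s>1/2$. If the series models the density of the non-zero increments instead, the same is true for all $s>0$ (Theorem~\ref{thm:adapt}).
\item A bound on the intensity is needed only for $\nu_0$. Without any such bound, the posterior concentrates on those L\'evy densities with the correct law of increments that minimise $\int\log\nu$ (Theorem~\ref{thm:alias}).
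\end{enumerate}

The model, the inverse of the score operator and the efficient centring are taken from \cite{NS}, and the multi-scale framework from \cite{CN14}. Our proofs do not use the likelihood expansions and Laplace transforms of \cite{C14,CR15,NS}. For the rate, we observe that a posterior draw nearly maximises the likelihood in each single coordinate, and we show that any such point is uniformly close to the truth. For the limit law, we integrate by parts along a least favourable vector field that is recomputed at each parameter value and then projected onto the wavelet space.

Several ingredients have precedents. Stein's method for semi-parametric Bernstein--von Mises theorems, with the divergence of a vector field as the bias term, is developed by Rosa \cite{Ro26} and applied there to white noise and histogram models. Spike-and-slab priors were analysed in supremum norm in \cite{HRS15} for white noise, and in \cite{Na22} for density estimation, with a logarithmic loss when $s\le1/2$. Always fitting the low levels is an idea of Ray \cite{R17}. Placing the prior on the forward solution is in the spirit of \cite{KSV24}. Conditions on the dimension in parametric Bernstein--von Mises theorems are studied in \cite{PS15,K25}.

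Section~\ref{sec:model} describes the model and the priors, and Section~\ref{sec:results} states the results. Section~\ref{sec:proofs} derives them from three propositions, which are proved in Sections~\ref{sec:init}--\ref{sec:stein}.

\section{Model and prior}\label{sec:model}

\subsection{Basic definitions}

Let $I=(-1/2,1/2]$ with addition modulo $1$. Consider a compound Poisson process on $I$ with intensity $\lambda$, jump density $\mu$ and L\'evy density $\nu=\lambda\mu$. We observe $n$ consecutive increments $X=(X_1,\dots,X_n)$ over intervals of length $\Delta=\Delta_n>0$. Throughout,
\[
\Delta\to\Delta_\infty\in[0,\infty),\qquad T=n\Delta\to\infty .
\]
For $w\in L^1(I)$ and $t\in\mathbb R$ put
\[
Q_t(w)=\sum_{m\ge1}\frac{t^{m-1}w^{*m}}{m!},
\]
so that $\delta_0+tQ_t(w)$ is the convolution exponential $\exp_*(tw)$. The $X_i$ are independent with law
\[
\PP_\nu=e^{-\Delta\lambda}\big(\delta_0+\Delta Q_\Delta(\nu)\big),\qquad\text{where}\quad e^{\Delta\lambda}=1+\Delta\int Q_\Delta(\nu).
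\]
Taking Fourier coefficients $\cF w(k)=\int e^{2\pi ikx}w(x)dx$ gives
\begin{equation}\label{alias}
Q_\Delta(w_1)=Q_\Delta(w_2)\iff \cF(w_1-w_2)(k)\in\tfrac{2\pi i}{\Delta}\mathbb Z\ \text{ for all }k\in\mathbb Z .
\end{equation}
In that case $\int w_1=\int w_2$ for real $w_1,w_2$, and either $w_1=w_2$ or $\|w_1-w_2\|_1\ge2\pi/\Delta$.

Fix an integer $R\ge2$. Let $\{\psi_{lk}:l\ge-1,\ 0\le k<2^l\vee1\}$, with $\psi_{-1,0}=1$, be a periodised Daubechies basis of $L^2(I)$ of class $C^R$ with at least $R$ vanishing moments \cite[Section 4.3.4]{GN16}. We write $f_{lk}=\langle f,\psi_{lk}\rangle$. Let $V_j$ be the $2^j$-dimensional span of the levels $l<j$ and $P_j$ the orthogonal projection onto it. The $P_j$ are uniformly bounded on $C(I)$. The function $\psi_{lk}$ is supported in an arc of length $O(2^{-l})$ around $x_{lk}=k2^{-l}$, and for $0\le i\le R$ and $0<s<R$,
\[
\Big\|\sum_k|\psi_{lk}^{(i)}|\Big\|_\infty\lesssim2^{l(i+1/2)},\quad \|\psi_{lk}^{(i)}\|_1\lesssim2^{l(i-1/2)},\quad |f_{lk}|\lesssim\|f\|_{C^s}2^{-l(s+1/2)}.
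\]
The kernel of $P_j$ is local and reproduces polynomials of degree less than $R$. Hence Taylor's formula gives, for large $j$ and $1\le i\le R$,
\begin{equation}\label{local}
|(1-P_j)\phi|(x)+2^{-j}\big|((1-P_j)\phi)'\big|(x)\lesssim 2^{-ij}\inf_{g\in V_j}\sup_{A_x}|(\phi-g)^{(i)}|,
\end{equation}
where $A_x$ is an arc of length $O(2^{-j})$ centred at $x$. Comparing with Riemann sums, we also have
\begin{equation}\label{trace}
\sum_{l<j}\sum_k\langle\phi,\psi_{lk}^2\rangle=2^j\Big(\int\phi+o(1)\Big),\qquad j\to\infty,
\end{equation}
uniformly over bounded equicontinuous families of functions $\phi$. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ never depend on $n$. For a measure or function $\zeta$ we write $\check\zeta=\zeta(-\,\cdot)$.

\subsection{Likelihood, prior and posterior}

Let $B>0$ and let $(a_l)$ be positive weights. Take independent $u_{lk}\sim U(-B,B)$, and set
\begin{equation}\label{prior}
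v=\sum_{l<\bar J}\sum_k a_l\,\xi_{lk}u_{lk}\psi_{lk}.
\end{equation}
Here $\xi_{lk}=1$ for $l<J_0$, while for $J_0\le l<\bar J$ the $\xi_{lk}$ are Bernoulli$(T^{-3})$ variables, independent of each other and of the $u_{lk}$. We consider two choices of levels.
\begin{itemize}
\item[(F)] \emph{Fixed level}: $J_0=\bar J=J$, where $(T/\log T)^{1/(2s+1)}\lesssim2^J\lesssim T^{1/(2s+1)}$.
\item[(A)] \emph{Adaptive}: $2^{J_0}\approx T^{1/(2R+2)}$ and $2^{\bar J}\approx T/\log^2T$. In this case $J$ denotes a level with $2^J\approx(T/\log T)^{1/(2s+1)}$, which the prior does not use.
\end{itemize}
We also consider two ways of linking $v$ to a L\'evy density.
\begin{itemize}
\item \emph{Direct link}: $\nu=e^v$. We put $\tau=\Delta$ and $v_0=\log\nu_0$.
\item \emph{Compound link}: $Q_\Delta(\nu)=e^v$. The law of $v$ is conditioned on the set $\mathcal E$ where this equation has a positive continuous solution with $\Delta\int\nu<\pi$. The solution is unique by \eqref{alias}. We put $\tau=0$ and $v_0=\log Q_\Delta(\nu_0)$.
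\end{itemize}
The prior of \cite{NS} is (F) with the direct link, $2^J\approx n^{1/(2s+1)}$ and $a_l=2^{-l}(l^2+1)^{-1}$.

The two links can be treated together. For $v\in C(I)$ let
\begin{gather*}
q_v=Q_\tau(e^v)=e^v+\tau r_v,\qquad r_v=\sum_{m\ge2}\frac{\tau^{m-2}(e^v)^{*m}}{m!},\qquad \bar q_v=Q_{-\tau}(e^v),\\
c_v=\Big(1+\Delta\int q_v\Big)^{-1},\qquad p_v=c_vq_v .
\end{gather*}
A subscript $0$ means $v=v_0$. The law of an increment is $c_v\delta_0+\Delta p_v$. Up to an additive constant, the log-likelihood is
\[
\ell(v)=T\langle\hat p,\log q_v\rangle+n\log c_v,\qquad \hat p=\frac1T\sum_{i:X_i\ne0}\delta_{X_i},
\]
where brackets also denote integration against a measure. The posterior $\Pi(\cdot|X)$ has density proportional to $e^{\ell}$ with respect to the prior $\Pi$. The data are generated from $\nu_0$, so $W=\hat p-p_0$ is centred.

\begin{assumption}\label{ass1}
The density $\nu_0$ is strictly positive and lies in $C^s(I)$, where $0<s<R$. For some $\alpha\in(0,s)$ and $\gamma>0$, and all $l,k$ and $n$,
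\begin{gather}
2^{-l(\alpha+1/2)}\lesssim a_l\lesssim2^{-l/2}(l+2)^{-3},\label{weights}\\
|\langle v_0,\psi_{lk}\rangle|\le(B-\gamma)a_l .\label{interior}
\end{gather}
\end{assumption}

\begin{assumption}\label{ass2}
The true intensity $\lambda_0=\int\nu_0$ satisfies $\Delta_\infty\lambda_0<\pi$.
\end{assumption}

The weights of \cite{NS} satisfy \eqref{weights} whenever $s>1/2$. The weights $a_l=2^{-l/2}(l+2)^{-3}$ satisfy it for every $s>0$. Given \eqref{weights}, condition \eqref{interior} holds as soon as $B$ is large enough, and we impose no relation between $B$ and $\Delta$. Assumption~\ref{ass2} is removed in Section~\ref{sec:alias}.

\section{Main results}\label{sec:results}

\subsection{Supremum norm contraction rates}

Put $\eps_n=\sqrt{2^J\log T/T}$. The conditions on $J$ give
\begin{equation}\label{eps}
2^{-Js}\lesssim\eps_n\lesssim\sqrt J\,2^{-Js},\qquad J\approx\log T .
\end{equation}

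\begin{theorem}\label{thm:rate}
Under Assumptions~\ref{ass1} and~\ref{ass2}, for either prior and either link, there is a constant $M$ such that
\[
\Pi\big(\|\nu-\nu_0\|_\infty>M\eps_n\,\big|\,X\big)\to0\quad\text{in probability.}
\]
\end{theorem}

For (A), and for (F) with $2^J\approx(T/\log T)^{1/(2s+1)}$, the rate is $(\log T/T)^{s/(2s+1)}$. This is the minimax rate over H\"older balls, see \cite{C18b}. For the prior of \cite{NS} we obtain $n^{-s/(2s+1)}\sqrt{\log n}$ for all $s>1/2$.

\subsection{Information geometry of the jump process model}

The derivative of $q_v$ in a direction $h$ is $(\delta_0+\tau q_v)*(e^vh)$. Therefore
\begin{equation}\label{score}
D\ell(v)[h]=T\langle\hat p-p_v,S_vh\rangle,\qquad S_vh=\frac{e^vh+\tau q_v*(e^vh)}{q_v}.
\end{equation}
Since $\delta_0-\tau\bar q_v$ is the convolution inverse of $\delta_0+\tau q_v$,
\begin{equation}\label{inverse}
S_v^{-1}=\mathrm{Id}+\tau U_v,\qquad U_vg=e^{-v}\big(r_vg-\bar q_v*(q_vg)\big).
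\end{equation}
Let $\pi_0=e^{\Delta\lambda_0}\exp_*(-\Delta\nu_0)$ be the convolution inverse of $\PP_{\nu_0}$. The linearisation of the map $p_v\mapsto\nu$ at $p_0$ is the operator $\Lambda$ given, with its adjoint, by
\[
\Lambda z=\pi_0*\Big(z+\Delta q_0\int z\Big),\qquad \Lambda^*\psi=\check\pi_0*\psi+\Delta\langle\pi_0*q_0,\psi\rangle .
\]
Put $\sigma^2(g)=\langle p_0,g^2\rangle-\Delta\langle p_0,g\rangle^2$.

The efficient influence function for $\langle\nu,\psi\rangle$ is $\tilde\psi=\Delta^{-1}\check\pi_0*(\psi1_{\{0\}^c})$, see \cite[Section 3.2]{NS} and \cite{T15}. It has mean zero. The absolutely continuous part of $\pi_0$ is $-\Delta\pi_0*q_0$, so $\Lambda^*\psi=\Delta(\tilde\psi-\tilde\psi(0))$ away from $0$. It follows that
\begin{equation}\label{eff}
\langle W,\Lambda^*\psi\rangle=\frac1n\sum_{i=1}^n\tilde\psi(X_i),\qquad \sigma^2(\Lambda^*\psi)=\Delta\operatorname{Var}\tilde\psi(X_1).
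\end{equation}

For the direct link we define the \emph{bias function}
\begin{equation}\label{bias}
b=\Lambda\beta,\qquad \beta=q_0\cdot\Big(\check{\bar q}_0*\frac1{\nu_0}\Big)-\frac{r_0}{\nu_0}.
\end{equation}
Thus $\langle\beta,g\rangle=-\int U_0g$. All these objects extend continuously to $\Delta=0$. In limit statements they are evaluated at $\Delta=\Delta_\infty$.

\begin{lemma}\label{lem:bias}
For every continuous $\nu_0>0$ and every $\Delta\ge0$ we have $b\ne0$.
\end{lemma}

\begin{proof}
Let $g=S_01=1+\Delta g_1$, where
\[
g_1=\frac{q_0*\nu_0-r_0}{q_0}=\frac1{q_0}\sum_{m\ge2}\frac{(m-1)\Delta^{m-2}\nu_0^{*m}}{m!}>0 .
\]
By \eqref{inverse}, $g+\Delta U_0g=1$. Hence $U_0g=-g_1$ for $\Delta>0$, and by continuity also for $\Delta=0$. So $\langle\beta,g\rangle=\int g_1>0$. Finally $\Lambda$ is injective, because $\pi_0$ is invertible and $z+\Delta q_0\int z=0$ forces $\int z=0$.
\end{proof}

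\subsection{Multi-scale Bernstein--von Mises theorems}

Let $(\omega_l)$ be any positive sequence with $\omega_l/\sqrt l\to\infty$. As in \cite{CN14}, $\cM_0(\omega)$ is the space of arrays $(x_{lk})$ with $\max_k|x_{lk}|/\omega_l\to0$, normed by $\sup_{l,k}|x_{lk}|/\omega_l$. Functions are identified with their wavelet coefficients. We write $d_{BL}$ for the bounded Lipschitz distance between laws on the space at hand.

Define $\hat\nu\in V_J$ by
\[
\hat\nu_{lk}=\langle\nu_0,\psi_{lk}\rangle+\langle W,\Lambda^*\psi_{lk}\rangle,\qquad l<J .
\]
Let $\mathbb X$ be the centred Gaussian array for which $\sum_{l,k}\mathbb X_{lk}\langle\psi,\psi_{lk}\rangle$ has variance $\sigma^2(\Lambda^*\psi)$ for all $\psi\in\bigcup_jV_j$. Its coordinates have bounded variances, so $\sup_{l,k}|\mathbb X_{lk}|/\sqrt{l+2}<\infty$ almost surely and $\mathbb X$ takes values in $\cM_0(\omega)$. The growth condition on $\omega$ is the natural one for a limit of this kind, see \cite{CN14}. By \eqref{eff}, $\hat\nu$ and $\mathbb X/\sqrt\Delta$ are the centring and the efficient limit of \cite{NS} when $\Delta$ is fixed. If $\Delta_\infty=0$ the variance is $\int\psi^2\nu_0$, as for continuous observation.

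We say that the \emph{Bernstein--von Mises theorem holds} if, in $\cM_0(\omega)$,
\begin{equation}\label{bvm}
d_{BL}\Big(\cL\big(\sqrt T(\nu-\hat\nu)\,\big|\,X\big),\cL(\mathbb X)\Big)\to0\quad\text{in probability.}
\end{equation}

\begin{theorem}\label{thm:bvm}
Under Assumptions~\ref{ass1} and~\ref{ass2}, consider the prior {\rm(F)} with the direct link. Suppose that $\kappa_n=\Delta2^J/\sqrt T\to\kappa\in[0,\infty]$. The following limits hold in probability, with $d_{BL}$ taken in $\cM_0(\omega)$.
\begin{enumerate}[\rm(a)]
\item If $\kappa<\infty$, then $d_{BL}\big(\cL(\sqrt T(\nu-\hat\nu)|X),\cL(\mathbb X+\kappa b)\big)\to0$.
\item If $\kappa=\infty$, then $d_{BL}\big(\cL(n2^{-J}(\nu-\nu_0)|X),\delta_b\big)\to0$.
\end{enumerate}
Consequently, \eqref{bvm} holds if and only if $\kappa_n\to0$.
\end{theorem}

The last assertion follows from (a), (b) and Lemma~\ref{lem:bias} by passing to subsequences. For $2^J\approx T^{1/(2s+1)}$ and $\Delta\approx T^{-\varrho}$ the condition reads $1/(2s+1)<1/2+\varrho$. At low frequency it is $s>1/2$, and for $\varrho\ge1/2$ it always holds. When it fails, the cause is the dimension of the prior, and smoothness of the truth does not help. For example, if $\nu_0\equiv\lambda_0$ and $x=\Delta_\infty\lambda_0$, then \eqref{bias} gives the positive constant
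\[
b=\lambda_0\,\frac{1-e^x+xe^x}{x^2}\qquad(b=\lambda_0/2\ \text{ if }x=0).
\]
The posterior then overestimates the intensity by about $2^Jb/n$.

\begin{theorem}\label{thm:adapt}
Under Assumptions~\ref{ass1} and~\ref{ass2}, the Bernstein--von Mises theorem \eqref{bvm} holds in each of the following cases:
\begin{enumerate}[\rm(a)]
\item the prior {\rm(A)} with the direct link, if $s>1/2$;
\item either prior with the compound link, for every $s>0$.
\end{enumerate}
\end{theorem}

Thus the prior (A) with the compound link and $a_l=2^{-l/2}(l+2)^{-3}$ attains the minimax rate and satisfies \eqref{bvm} simultaneously for all $0<s<R$, where $R$ is arbitrary. No self-similarity condition is needed. The threshold in Theorem~\ref{thm:bvm} therefore comes from the prior and is not a limitation of the model.

\subsection{Bernstein--von Mises theorem for functionals of the L\'evy measure}

Let $V(t)=\int_{-1/2}^t\nu$, so that $\lambda=V(1/2)$ and $F=V/\lambda$ is the distribution function of the jumps. Define $\hat V,\hat\lambda,\hat F$ from $\hat\nu$, and $F_0$ from $\nu_0$, in the same way. Let $\mathbb G(t)=\sum_{l,k}\mathbb X_{lk}\int_{-1/2}^t\psi_{lk}$.

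\begin{theorem}\label{thm:func}
In the setting of Theorem~\ref{thm:bvm} with $\kappa=0$, or of Theorem~\ref{thm:adapt}, the posterior law of $\sqrt T(V-\hat V,\lambda-\hat\lambda,F-\hat F)$ converges weakly, in probability, to the law of
\[
\Big(\mathbb G,\ \mathbb G(\tfrac12),\ \lambda_0^{-1}\big(\mathbb G-F_0\,\mathbb G(\tfrac12)\big)\Big)
\]
in $C[-\frac12,\frac12]\times\mathbb R\times C[-\frac12,\frac12]$. In the setting of Theorem~\ref{thm:bvm} with $\kappa>0$, the assertion for $V$ is false.
\end{theorem}

\begin{proof}
For each $t$ and $l$, only a bounded number of the integrals $\int_{-1/2}^t\psi_{lk}$ are non-zero, and these are $O(2^{-l/2})$. So $\nu\mapsto V$ extends to a continuous linear map on $\cM_0(\omega)$ for $\omega_l=l+2$. Apply this map to \eqref{bvm}. The delta method gives the limit for $F$, since $\sqrt T(\hat\nu-\nu_0)$ is stochastically bounded by \eqref{centring} below. For $\kappa>0$ apply the same map in Theorem~\ref{thm:bvm} and note that $\int_{-1/2}^tb$ does not vanish identically.
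\end{proof}

\subsection{Large observation distance}\label{sec:alias}

Let $\cB$ be the set of all series $\sum_{l,k}v_{lk}\psi_{lk}$ with $|v_{lk}|\le Ba_l$. By \eqref{weights} it is a compact convex subset of $C(I)$. For fixed $\Delta$ let
\[
\cA=\{v\in\cB:\PP_{e^v}=\PP_{\nu_0}\},\qquad \cA_*=\Big\{v\in\cA:\int v=\min_{u\in\cA}\int u\Big\}.
\]
By \eqref{alias} and compactness, $\cA$ is finite. By the Riemann--Lebesgue lemma, $e^v-\nu_0$ is a trigonometric polynomial for each $v\in\cA$, so $\cA\subset C^s(I)$.

\begin{theorem}\label{thm:alias}
Let $\Delta>0$ be fixed and arbitrary, and consider the prior {\rm(F)} with the direct link. Suppose that Assumption~\ref{ass1} holds and that every element of $\cA$ satisfies \eqref{interior} for some $\gamma>0$. Then for $M$ large enough
\[
\Pi\Big(\min_{u\in\cA_*}\|\nu-e^{u}\|_\infty>M\eps_n\,\Big|\,X\Big)\to0\quad\text{in probability.}
\]
If $\cA_*=\{v_*\}$, then the conclusions of Theorem~\ref{thm:bvm} hold with $e^{v_*}$ in place of $\nu_0$, also in the definitions of $\hat\nu$, $\mathbb X$ and $b$.
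\end{theorem}

The condition on $\cA$ excludes only countably many values of $B$, since \eqref{alias} leaves countably many densities with law $\PP_{\nu_0}$. If $\cA=\{v_0\}$, the theorem says that identifiability alone suffices. In general the posterior does not spread over the densities that the data cannot distinguish. For instance, $\nu_0\equiv\lambda_0>4\pi/\Delta$ has the same law of increments as $\lambda_0+(4\pi/\Delta)\sin2\pi x$. The latter has a smaller value of $\int\log\nu$, by Jensen's inequality. For large admissible $B$, the posterior mass of a small fixed neighbourhood of $\nu_0$ therefore tends to zero.

\subsection{Concluding remarks}

\textbf{The weights.} The weights of \cite{NS} confine $v_0$ to $C^{1/2}$ and do not satisfy \eqref{weights} for $s\le1/2$. At low frequency, the negative part of Theorem~\ref{thm:bvm} thus concerns weights that admit rougher densities, such as $2^{-l/2}(l+2)^{-3}$ or $2^{-l(\alpha+1/2)}$ with $0<\alpha<s$.

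\smallskip

\textbf{What is not covered.} As in \cite{NS}, the process is periodic, $\nu_0$ is bounded away from zero, and $v_0$ is an interior point of a bounded set that carries the prior. We do not find the limit law for the prior (A) with the direct link when $s\le1/2$. Nor do we determine how the posterior mass is shared when $\cA_*$ has several elements.

\section{Proofs of the main theorems}\label{sec:proofs}

In the proofs $\Pi$ is the law of \eqref{prior}, without conditioning on $\mathcal E$. Its posterior is well defined, because $c_v\delta_0+\Delta p_v$ is a probability measure for every $v$. We return to the conditioning in Section~\ref{sec:pfrate}.

On bounded subsets of $C(I)$, the quantities $q_v$, $p_v$ and $c_v$ are bounded above and away from zero, $S_v$ and $U_v$ are uniformly bounded on each $L^r$, and
\begin{equation}\label{lip}
\|q_v-q_u\|_\infty+\|p_v-p_u\|_\infty+\Delta^{-1}|c_v-c_u|\lesssim\|v-u\|_\infty .
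\end{equation}
From $c_v=1-\Delta\int p_v$ we get the identity
\begin{equation}\label{pq}
c_0(q_v-q_0)=z+\Delta q_v\int z,\qquad z=p_v-p_0 .
\end{equation}
We use the notation
\[
\eps(j)=\sqrt{2^j\log T/T},\qquad \|\phi\|_{(j)}=\|\phi\|_1+2^{-j}\|\phi'\|_1,\qquad \|f\|_\circ=\sup_{l,k}\frac{|f_{lk}|}{\sqrt{l+2}} .
\]
Note that $\eps(J)=\eps_n$ and $\eps(\bar J)\to0$.

\subsection{Three lemmas}

\begin{lemma}\label{lem:noise}
With probability tending to one,
\begin{align}
|\langle W,\phi\rangle|&\lesssim\eps(j)\|\phi\|_{(j)}&&\text{for all }0\le j\le\bar J\text{ and }\phi\in C^1(I),\label{noise}\\
T\langle W,\psi_{lk}\rangle^2&\le3\langle p_0,\psi_{lk}^2\rangle\log T&&\text{for all }l<\bar J\text{ and all }k.\label{noise2}
\end{align}
Moreover,
\begin{equation}\label{centring}
\max_{l<J,\,k}\frac{\sqrt T|\langle W,\psi_{lk}\rangle|}{\sqrt{l+2}}=O_P(1),\qquad \sqrt T\|\hat\nu-\nu_0\|_\circ=O_P(1).
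\end{equation}
\end{lemma}

\begin{proof}
Bernstein's inequality gives
\[
P\big(T|\langle W,\phi\rangle|>x\big)\le2\exp\Big(-\frac{x^2}{2T\langle p_0,\phi^2\rangle+2\|\phi\|_\infty x}\Big).
\]
Since $\eps(\bar J)\to0$, each inequality in \eqref{noise2} fails with probability at most $T^{-3/2+o(1)}$, and there are at most $T$ of them.

Apply the bound next to all arcs with endpoints on a grid of mesh $1/\lceil T\rceil$, and enclose a general arc between two such arcs. With probability tending to one, every arc $A$ then satisfies $|W(A)|\lesssim\sqrt{|A|\log T/T}+\log T/T$. This is $O(2^{-j}\eps(j))$ if $|A|\le2^{-j}$ and $j\le\bar J$. For $A=(x,y]$ of length $2^{-j}$,
\[
\int_A\phi\,dW=\phi(y)W(A)-\int_A\phi'(t)W((x,t])dt,\qquad |\phi(y)|\le2^j\int_A|\phi|+\int_A|\phi'| .
\]
Summing over a partition of $I$ proves \eqref{noise}.

For $\phi=\psi_{lk}$ or $\Lambda^*\psi_{lk}$ with $l<J$, we have $\|\phi\|_2\lesssim1$ and $\|\phi\|_\infty\lesssim2^{l/2}$. So $\sqrt T|\langle W,\phi\rangle|$ exceeds $x\sqrt{l+2}$ with probability at most $2e^{-cx(l+2)}$ for $x\ge1$. Sum this over $l$ and $k$. For $l\ge J$ we have $\sqrt T|\langle\nu_0,\psi_{lk}\rangle|\lesssim\sqrt T2^{-J(s+1/2)}\lesssim\sqrt l$. This proves \eqref{centring}.
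\end{proof}

On the event where \eqref{noise} holds we have $\hat p(I)\lesssim1$, and hence
\begin{equation}\label{liplik}
|\ell(v)-\ell(u)|\lesssim T\|v-u\|_\infty,\qquad u,v\in\cB .
\end{equation}
If $v$ is bounded and $\|v'\|_\infty\lesssim2^J$, then $\|S_v\phi\|_{(J)}\lesssim\|\phi\|_{(J)}$. So \eqref{score}, \eqref{lip} and \eqref{noise} give
\begin{equation}\label{gradcrude}
|D\ell(v)[\phi]|\lesssim T\eps_n\|\phi\|_{(J)}\qquad\text{if }\|v-v_0\|_\infty\lesssim\eps_n\text{ and }\|v'\|_\infty\lesssim2^J .
\end{equation}

\begin{lemma}\label{lem:inv}
Let $q\in C(I)$ with $\|q-q_0\|_1\le c$, where $c>0$ is a small constant. Put
\begin{equation}\label{series}
u=c_0\pi_0*(q-q_0),\qquad \tilde\nu=\nu_0+\sum_{m\ge1}\frac{(-\Delta)^{m-1}u^{*m}}{m}.
\end{equation}
Then $Q_\Delta(\tilde\nu)=q$ and $\|\tilde\nu-\nu_0\|_r\lesssim\|q-q_0\|_r$ for $r=1,\infty$. A L\'evy density $\nu$ with $Q_\Delta(\nu)=q$ equals $\tilde\nu$ if $\Delta\|\nu-\nu_0\|_1\le\pi$. Under Assumption~\ref{ass2} and for large $n$, it always equals $\tilde\nu$.
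\end{lemma}

\begin{proof}
The bounds follow from Young's inequality. The series is a convolution logarithm, so $\exp_*(\Delta(\tilde\nu-\nu_0))=\delta_0+\Delta u$. Convolving with $\delta_0+\Delta q_0=\PP_{\nu_0}/c_0$ gives $Q_\Delta(\tilde\nu)=q$. By \eqref{alias} it remains to check that $\Delta\|\nu-\tilde\nu\|_1<2\pi$. This is clear in the first case. In the second, $\|\nu\|_1=\int\tilde\nu\le\|\tilde\nu\|_1<\pi/\Delta$.
\end{proof}

\begin{lemma}\label{lem:diag}
Let $1/2<\rho\le1$. If $\|\phi\|_1\lesssim2^{-l/2}$ and $\|\phi(\cdot+y)-\phi\|_1\lesssim2^{-l/2}(2^l|y|)^\rho$ for all $y$, then
\[
\sum_{k'}|\langle\phi,\psi_{l'k'}\rangle|\lesssim2^{-(\rho-1/2)|l-l'|}.
\]
Moreover $\|\zeta*f\|_\circ\lesssim\|\zeta\|_{TV}\|f\|_\circ$ for every finite signed measure $\zeta$ and $f\in C(I)$.
\end{lemma}

\begin{proof}
For $l'\le l$ the sum is $O(2^{l'/2}\|\phi\|_1)$. For $l'>l$, subtract from $\phi$ its mean over the supporting arc of $\psi_{l'k'}$. These arcs have bounded overlap, so the sum is $O(2^{l'/2}\sup_{|y|\lesssim2^{-l'}}\|\phi(\cdot+y)-\phi\|_1)$. This proves the first claim. It applies with $\rho=1$ to all translates of $\psi_{lk}$. Parseval's identity then gives
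\[
|\langle f(\cdot-y),\psi_{lk}\rangle|\lesssim\|f\|_\circ\sum_{l'}\sqrt{l'+2}\;2^{-|l-l'|/2}\lesssim\sqrt{l+2}\,\|f\|_\circ ,
\]
and we integrate in $y$ against $\zeta$.
\end{proof}

\subsection{Localisation of the posterior and proof of Theorem~\ref{thm:rate}}\label{sec:pfrate}

The first step is a rate for the law of the increments.

\begin{proposition}\label{prop:init}
Under Assumption~\ref{ass1} there is a constant $M_0$ such that, with probability tending to one, $\Pi(\|q_v-q_0\|_2>M_0\eps_n|X)\le e^{-T\eps_n^2}$.
\end{proposition}

Let $\Omega_n$ be the event on which this bound, \eqref{noise} and \eqref{noise2} hold. Unless randomness is indicated, all estimates below are uniform over data in $\Omega_n$. Define
\[
G_n=\Big\{v\in\cB\cap V_J:\ \|v-v_0\|_\infty\le M\eps_n,\ \max_{l<J,\,k}|D\ell(v)[\psi_{lk}]|\le M\sqrt{T\log T}\Big\}.
\]
By \eqref{eps} and \eqref{weights},
\begin{equation}\label{inside}
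\|v-v_0\|_\infty\lesssim\eps_n\ \Longrightarrow\ |\langle v-v_0,\psi_{lk}\rangle|\lesssim2^{-l/2}\eps_n=o(a_l)\quad\text{uniformly in }l<J .
\end{equation}

\begin{proposition}\label{prop:loc}
Suppose that Assumptions~\ref{ass1} and~\ref{ass2} hold. In case {\rm(A)}, increase $J$ by a large enough constant. Then on $\Omega_n$ we have $\Pi(V_J|X)\to1$. For $M$ large enough, the posterior conditioned on $V_J$, denoted by $\Pi_n$, satisfies $\Pi_n(G_n^c)\lesssim T^{-5}$.
\end{proposition}

Increasing $J$ by a constant changes $\eps_n$ by a constant factor. By \eqref{centring} it changes $\sqrt T\hat\nu$ by $o_P(1)$ in $\cM_0(\omega)$. We may therefore assume that this has been done.

Theorem~\ref{thm:rate} for the direct link is now immediate. For the compound link, Lemma~\ref{lem:inv} shows that $G_n\subset\mathcal E$ for large $n$, and that $\|\nu-\nu_0\|_\infty\lesssim\eps_n$ on $G_n$. In particular $\Pi(\mathcal E)>0$, and conditioning on $\mathcal E$ changes the posterior by $o(1)$ in total variation. This proves Theorem~\ref{thm:rate}. It also shows that we may work with $\Pi_n$ and restrict to $G_n$ from now on.

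\subsection{Integration by parts in the posterior}

We are now in the setting of Theorem~\ref{thm:bvm} or of Theorem~\ref{thm:adapt}. Put $\kappa_n=\tau2^{J_0}/\sqrt T$. This agrees with the definition in Theorem~\ref{thm:bvm}, and it tends to $\kappa=0$ in the cases of Theorem~\ref{thm:adapt}. Let $J_1=J$ in case (F) and $J_1=\lfloor J_0/2\rfloor$ in case (A). For $g\in C(I)$ put
\[
Y_v(g)=\sqrt T\langle p_v-\hat p,g\rangle .
\]
For $g\in V_{J_1}$ define the vector field $h_v=g+\tau P_{J_0}U_vg\in V_{J_0}$, which is the projection of $S_v^{-1}g$. Let $\dv h_v$ be its divergence in the coordinates $(v_{lk})_{l<J_0}$, and set
\[
\Gamma_v(g)=Y_v(g)+T^{-1/2}\big(D\ell(v)[h_v]+\dv h_v\big),\qquad \Sigma_v(g)=\langle Dp_v[h_v],g\rangle .
\]

\begin{proposition}\label{prop:stein}
The following hold uniformly in $v\in G_n$.
\begin{enumerate}[\rm(a)]
\item For $l<J_1$, $|\Gamma_v(\psi_{lk})|\lesssim1+\kappa_n$ and $|\Sigma_v(\psi_{lk})|\lesssim1$.
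\item For fixed $g\in\bigcup_jV_j$, $\Gamma_v(g)=\kappa_n\langle\beta,g\rangle+o(1+\kappa_n)$ and $\Sigma_v(g)=\sigma^2(g)+o(1)$.
\item In case {\rm(A)}, $|Y_v(\psi_{lk})|\lesssim\sqrt{\log T}$ for all $l<J$.
\end{enumerate}
\end{proposition}

Let $g$ be fixed or equal to $\psi_{lk}$ with $l<J_1$. Write
\[
\tilde Y=\frac{Y_v(g)}{1+\kappa_n},\qquad \tilde\Gamma=\frac{\Gamma_v(g)}{1+\kappa_n},\qquad \tilde\Sigma=\frac{\Sigma_v(g)}{(1+\kappa_n)^2}.
\]
We claim that for every $\phi\in C^1(\mathbb R)$,
\begin{equation}\label{stein}
\Big|\int_{G_n}\big[\phi(\tilde Y)(\tilde Y-\tilde\Gamma)-\phi'(\tilde Y)\tilde\Sigma\big]d\Pi_n\Big|\lesssim T^{-3}\big(\|\phi\|_\infty+\|\phi'\|_\infty\big).
\end{equation}
To see this, take a smooth $\chi_0:\mathbb R\to[0,1]$ with compact support in $(-B,B)$ that equals $1$ on $[-B+\gamma/2,B-\gamma/2]$. Put $\chi(v)=\prod_{l<J_0,k}\chi_0(v_{lk}/a_l)$. By \eqref{inside}, $\chi=1$ in a neighbourhood of $G_n$. Given the other coordinates, $(v_{lk})_{l<J_0}$ has posterior density proportional to $e^\ell$ on a box, and the Lebesgue integral of $\dv(\chi\phi(\tilde Y)e^\ell h_v)$ over this box vanishes. After division by $\sqrt T(1+\kappa_n)$ this gives
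\[
\int\chi\big[\phi(\tilde Y)(\tilde Y-\tilde\Gamma)-\phi'(\tilde Y)\tilde\Sigma\big]d\Pi_n=\int\frac{\phi(\tilde Y)D\chi[h_v]}{\sqrt T(1+\kappa_n)}d\Pi_n .
\]
For all $v\in\cB$ we have $\|h_v\|_2\lesssim1$, $\|h_v\|_\infty\lesssim\sqrt T$ and, by \eqref{div} below, $|\dv h_v|\lesssim T$. Also $1/a_l\lesssim\sqrt T$ for $l<J$. So both integrands are $O(T^2(\|\phi\|_\infty+\|\phi'\|_\infty))$. The right one vanishes on $G_n$, and $\Pi_n(G_n^c)\lesssim T^{-5}$. This proves \eqref{stein}.

\subsection{Proof of Theorems~\ref{thm:bvm} and~\ref{thm:adapt}}\label{sec:pfbvm}

Put $t=1/(1+\kappa)\in[0,1]$. In view of \eqref{centring}, both theorems follow if the posterior law of $\sqrt T(\nu-\hat\nu)/(1+\kappa_n)$ converges to that of $t\mathbb X+(1-t)b$.

\emph{Step 1: tails.} Let $g=\psi_{lk}$ with $l<J_1$. By Proposition~\ref{prop:stein}(a), $|\tilde\Gamma|\vee|\tilde\Sigma|\le C_0$ on $G_n$ for some $C_0\ge1$. Let $\bar F(y)=\Pi_n(G_n\cap\{\tilde Y>y\})$. For $y\ge x\ge2C_0$ and $d=8C_0/x$, use \eqref{stein} with a non-decreasing $\phi$ that vanishes on $(-\infty,y]$, equals $1$ on $[y+d,\infty)$ and has $\phi'\le2/d$. This gives
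\[
\frac x2\,\bar F(y+d)\le\frac x4\,\bar F(y)+O(xT^{-3}).
\]
Iterating $\lfloor x/d\rfloor$ times, we get $\bar F(2x)\lesssim2^{-x^2/(8C_0)}+T^{-3}$. The lower tail is treated in the same way. A union bound now yields, for large $x$,
\[
\Pi_n\Big(G_n\cap\Big\{\max_{l<J_1,\,k}\frac{|Y_v(\psi_{lk})|}{\sqrt{l+2}}>2x(1+\kappa_n)\Big\}\Big)\lesssim\sum_{l\ge-1}2^{l-x^2(l+2)/(8C_0)}+T^{-2}.
\]
For $J_1\le l<J$ we have $l\gtrsim\log T$, and we use Proposition~\ref{prop:stein}(c). Let $z=p_v-p_0$. For $l\ge J$ we have $\sqrt T|z_{lk}|\lesssim\sqrt T2^{-J/2}\eps_n\lesssim\sqrt l$ on $G_n$. Since $\sqrt Tz_{lk}=Y_v(\psi_{lk})+\sqrt T\langle W,\psi_{lk}\rangle$, these bounds and \eqref{centring} show that
\begin{equation}\label{tight}
\frac{\sqrt T\|z\|_\circ}{1+\kappa_n}\quad\text{is stochastically bounded under the joint law of $X$ and $v\sim\Pi_n$.}
\end{equation}

\emph{Step 2: one-dimensional limits.} Fix $g\in\bigcup_jV_j$ and any sequence of data in $\Omega_n$. The laws of $\tilde Y$ under $\Pi_n$ are tight by Step 1. By \eqref{stein} and Proposition~\ref{prop:stein}(b), any weak limit point $Y$ satisfies
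\[
E\big[\phi(Y)\big(Y-(1-t)\langle\beta,g\rangle\big)\big]=t^2\sigma^2(g)\,E\phi'(Y),\qquad\phi\in C_c^1(\mathbb R).
\]
This is a first order equation for the law of $Y$. Its only solution among probability measures is $N((1-t)\langle\beta,g\rangle,t^2\sigma^2(g))$, also when the variance is zero. So $\tilde Y$ converges to this law.

\emph{Step 3: return to $\nu$.} On $G_n$ the density $\nu$ is given by \eqref{series} with $q=q_v$. By \eqref{pq}, $u=\Lambda z+\Delta\pi_0*(q_v-q_0)\int z$. Also $\nu-\nu_0-u=\zeta*u$ with $\|\zeta\|_{TV}\lesssim\|u\|_1\lesssim\eps_n$. Lemma~\ref{lem:diag} therefore gives
\[
\|\Lambda z\|_\circ\lesssim\|z\|_\circ,\qquad \|\nu-\nu_0-\Lambda z\|_\circ\lesssim\eps_n\|z\|_\circ .
\]
By \eqref{tight} and \eqref{centring}, $\sqrt T\|\nu-\hat\nu\|_\circ/(1+\kappa_n)$ is stochastically bounded. Moreover, for fixed $\psi\in\bigcup_jV_j$ and $g_n=\Lambda^*\psi$,
\[
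\sqrt T\langle\nu-\hat\nu,\psi\rangle=Y_v(g_n)+o_P(1+\kappa_n).
\]
The functions $g_n$ converge in $C^1$ to $g=\Lambda^*\psi$ evaluated at $\Delta_\infty$. For $e=g_n-P_Lg$ we have
\[
|Y_v(e)|\le\sqrt T\|z\|_\circ\sum_{l,k}\sqrt{l+2}\,|e_{lk}|+\sqrt T|\langle W,e\rangle| .
\]
The sum is $O(\|g_n-g\|_{C^1}+\sqrt L2^{-L/2})$, and the last term has second moment $O(\|e\|_2^2)$. Apply Step 2 to $P_Lg$ and then let $L\to\infty$. The posterior law of $\sqrt T\langle\nu-\hat\nu,\psi\rangle/(1+\kappa_n)$ thus converges in probability to $N((1-t)\langle b,\psi\rangle,t^2\sigma^2(\Lambda^*\psi))$.

The Cram\'er--Wold device, applied to a countable dense set of $\psi$ along almost surely convergent subsequences, gives convergence of the projections onto each $V_L$. Finally, the $\cM_0(\omega)$-norm of $x-P_Lx$ is at most $\|x\|_\circ\sup_{l\ge L}\sqrt{l+2}/\omega_l$, and this supremum tends to zero as $L\to\infty$. Hence convergence holds in $\cM_0(\omega)$. \qed

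\subsection{Proof of Theorem~\ref{thm:alias}}

The quantities $q_0$, $p_0$ and $W$ are the same for all elements of $\cA$, and Proposition~\ref{prop:init} does not use Assumption~\ref{ass2}. By compactness, any $v\in\cB$ with $\|q_v-q_0\|_2\le M_0\eps_n$ is within uniform distance $o(1)$ of some $v_1\in\cA$. Lemma~\ref{lem:inv}, applied at $e^{v_1}$, improves this to $\|v-v_1\|_1\lesssim\eps_n$. Obtaining this bound is the only use of Assumption~\ref{ass2} in Section~\ref{sec:loc}. So the union of the sets $G_n(v_1)$, $v_1\in\cA$, defined as $G_n$ with $v_1$ in place of $v_0$, has posterior probability $1-O(T^{-5})$.

Let $v_1,v_2\in\cA$ with $\int v_1>\int v_2$. We show that $\Pi(G_n(v_1)|X)\to0$. Let $\theta=e^{v_2}-e^{v_1}$, a trigonometric polynomial. On the convex set $\{v\in V_J:\|v-v_1\|_\infty\le M\eps_n\}$ define
\[
\tilde v=\log(e^v+\theta),\qquad \Phi(v)=P_J\tilde v,\qquad m=e^{v-\tilde v}.
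\]
Then $\ell(\tilde v)=\ell(v)$ by \eqref{alias}. Also $\|\tilde v-v_2\|_\infty\lesssim\eps_n$, so $\Phi(v)\in\cB$ by \eqref{inside}. The derivative $D\Phi(v)$ is the operator $h\mapsto P_J(mh)$ on $V_J$. It is symmetric and positive definite, so $\Phi$ is injective. Let $(e_i)$ be an orthonormal basis of eigenfunctions. Since $\sum_ie_i^2=\sum_{l<J,k}\psi_{lk}^2$, Jensen's inequality and \eqref{trace} give
\begin{equation}\label{jac}
\log\det D\Phi(v)=\sum_i\log\langle m,e_i^2\rangle\ge\sum_i\langle\log m,e_i^2\rangle=2^J\Big(\int(v_1-v_2)+o(1)\Big).
\end{equation}

Next we compare $\ell(\Phi(v))$ with $\ell(\tilde v)$. Writing $v=P_Jv_1+(v-P_Jv_1)$ and using \eqref{eps}, we find $\|v^{(i)}\|_\infty\lesssim J2^{J(i-s)_+}$ for $1\le i\le R$. Let $c=\min(1,s,R-s)$. By the chain rule, $\tilde v^{(R)}-mv^{(R)}$ is a finite sum of bounded functions times products $\prod_jv^{(i_j)}$, where $1\le i_j<R$ and $\sum_ji_j\le R$. For each product, $\sum_j(i_j-s)_+\le R-s-c$, as one sees by distinguishing whether none, one or several of the $i_j$ exceed $s$. The oscillation of $m$ on $A_x$ is $O(J2^{-Jc})$. Hence
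\[
\sup_{A_x}|(\tilde v-m(x)v)^{(R)}|\lesssim J^R2^{J(R-s-c)},
\]
and \eqref{local} gives $\|(1-P_J)\tilde v\|_{(J)}\lesssim J^R2^{-Jc}\eps_n$. Apply \eqref{gradcrude}, with $v_2$ in place of $v_0$, on the segment from $\tilde v$ to $\Phi(v)$. We obtain
\[
|\ell(\Phi(v))-\ell(v)|\lesssim T\eps_n^2J^R2^{-Jc}=o(2^J).
\]
The prior is uniform on $\cB\cap V_J$, so a change of variables and \eqref{jac} yield
\[
1\ge\Pi\big(\Phi(G_n(v_1))\,\big|\,X\big)\ge\exp\Big\{2^J\Big(\int(v_1-v_2)+o(1)\Big)\Big\}\,\Pi(G_n(v_1)|X).
\]
This proves the first assertion.

For the second, Proposition~\ref{prop:stein}(a) holds on each $G_n(v_1)$. So \eqref{stein} and Step 1 of Section~\ref{sec:pfbvm} are valid with $G_n$ replaced by the union of these sets. Steps 2 and 3 need their remaining estimates only on a set of posterior probability tending to one, and we take $G_n(v_*)$. \qed

\section{Proof of Proposition~\ref{prop:init}}\label{sec:init}

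We sum square roots of prior masses, as in \cite{WLP07}. Recall that $T\eps_n^2=2^J\log T\to\infty$, and work on the event where \eqref{liplik} holds.

Let $u=P_Jv_0$, so that $\|u-v_0\|_\infty\lesssim\eps_n$. By \eqref{lip}, the likelihood ratio of $u$ to $v_0$ for one observation is $1+O(\Delta\eps_n)$ at $0$. It is $1+O(\eps_n)$ on the complement of $0$, which has probability $O(\Delta)$. Both the Kullback--Leibler divergence and the second moment of the log-ratio are therefore $O(\Delta\eps_n^2)$. By Chebyshev's inequality, $\ell(u)-\ell(v_0)\ge-CT\eps_n^2$ with probability tending to one.

Consider the prior event that $|v_{lk}-\langle v_0,\psi_{lk}\rangle|\le a_l/T$ for $l<J$ and $v_{lk}=0$ for $l\ge J$. It has probability at least $\frac12(cT^{-4})^{2^J}$, and on it $\|v-u\|_\infty\lesssim1/T$. So with probability tending to one,
\begin{equation}\label{denom}
\int e^{\ell(v)-\ell(v_0)}d\Pi(v)\ge e^{-C_1T\eps_n^2}.
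\end{equation}

Split $(-B,B)$ into $N=\lceil T\rceil$ equal intervals. Partition the parameter space into cells $\mathcal C$, according to the values of the $\xi_{lk}$ and to the intervals containing those $u_{lk}$ for which $\xi_{lk}=1$. Each cell has uniform diameter $O(1/T)$, and
\[
\sum_{\mathcal C}\sqrt{\Pi(\mathcal C)}\le N^{2^{J_0}/2}\big(1+\sqrt{NT^{-3}}\big)^{2^{\bar J}}\le e^{C_2T\eps_n^2}.
\]
In each cell that meets $E=\{\|q_v-q_0\|_2>M_0\eps_n\}$ choose a point $v_{\mathcal C}\in E$. Summing over these cells, \eqref{liplik} gives
\[
\int_Ee^{\ell(v)-\ell(v_0)}d\Pi(v)\lesssim\Big(\sum_{\mathcal C}\sqrt{\Pi(\mathcal C)}\,e^{(\ell(v_{\mathcal C})-\ell(v_0))/2}\Big)^2 .
\]
The squared Hellinger distance between the laws of one increment under $v$ and $v_0$ is at least $\Delta\|\sqrt{p_v}-\sqrt{p_0}\|_2^2$. By \eqref{pq} this is $\gtrsim\Delta\|q_v-q_0\|_2^2$. So the sum in brackets has expectation at most $e^{(C_2-cM_0^2)T\eps_n^2}$. For large $M_0$, Markov's inequality and \eqref{denom} complete the proof. \qed

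\section{Proof of Proposition~\ref{prop:loc}}\label{sec:loc}

\subsection{The score in one coordinate}

Put $\eta_l=(l+2)^{-2}$. Call a family of functions \emph{regular} if it is uniformly bounded and its oscillations over arcs of length $2^{-l}$ are $O(\eta_l)$, uniformly. The wavelet coefficients of such functions are $O(2^{-l/2}\eta_l)$. The set $\cB$ is regular, because
\[
\sum_{l'<l}2^{l'-l}(l'+2)^{-3}+\sum_{l'\ge l}(l'+2)^{-3}\lesssim\eta_l .
\]
Regularity is preserved by products, by smooth compositions and by convolution with functions bounded in $L^1$. So $e^{\pm v}$, $q_v$, $r_v$, $\bar q_v$ and $m_v=e^v/q_v$ are regular for $v\in\cB$. If $v\in\cB\cap V_j$, then $v$ and all these functions have derivative $O(2^j\eta_j)$.

\begin{lemma}\label{lem:score}
Let $v\in\cB\cap V_j$ and $l<j\le\bar J$. Put $f=v-v_0$ and $\bar w_v=\int_0^1e^{v_0+tf}dt$. Then
\begin{align*}
T^{-1}D\ell(v)[\psi_{lk}]={}&m_v(x_{lk})\big\{\langle W,\psi_{lk}\rangle-c_0\bar w_v(x_{lk})f_{lk}\big\}\\
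&+O\big(2^{-l/2}\eta_l(\|f\|_\infty+\eps(j))\big).
\end{align*}
\end{lemma}

\begin{proof}
Write $\psi=\psi_{lk}$, $x=x_{lk}$ and
\[
\zeta=S_v\psi-m_v(x)\psi=(m_v-m_v(x))\psi+\tau\,\frac{q_v*(e^v\psi)}{q_v}.
\]
The value of $q_v*(e^v\psi)$ at $y$ is a wavelet coefficient of the regular function $q_v(y-\cdot)e^v$. Hence $\|\zeta\|_1\lesssim2^{-l/2}\eta_l$. Differentiation gives $\|\zeta'\|_1\lesssim2^j\eta_j2^{-l/2}+2^{l/2}\eta_l$, so $\|\zeta\|_{(j)}\lesssim2^{-l/2}\eta_l$. By \eqref{noise} and \eqref{lip}, the contribution of $\zeta$ to \eqref{score} is within the stated error.

It remains to compute $\langle p_v-p_0,\psi\rangle$. We have
\[
p_v-p_0=c_0\bar w_vf+c_0\tau(r_v-r_0)+(c_v-c_0)q_v .
\]
Telescoping the convolution powers shows that $r_v-r_0$ is the convolution of $e^v-e^{v_0}$ with a regular function. So the last two terms are $\|f\|_\infty$ times regular functions. Finally $\bar w_v$ is regular, so $\langle\bar w_vf,\psi\rangle=\bar w_v(x)f_{lk}+O(2^{-l/2}\eta_l\|f\|_\infty)$.
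\end{proof}

\subsection{Near-maximisers}

Let $H_n$ be the set of $v\in\cB\cap V_{\bar J}$ such that $\|q_v-q_0\|_2\le M_0\eps_n$ and
\begin{equation}\label{nearmax}
\ell(v+t\psi_{lk})\le\ell(v)+10\log T\qquad\text{whenever }l<\bar J\text{ and }v+t\psi_{lk}\in\cB .
\end{equation}
We claim that $\Pi(H_n^c|X)\lesssim T^{-5}$. Fix all coordinates but $v_{lk}$, and let $\ell^*$ be the maximum of $\ell$ in this coordinate. By \eqref{liplik}, $\ell\ge\ell^*-C$ on an interval of length $a_l/T$, which has prior mass $\gtrsim T^{-4}$. So the conditional posterior probability of $\{\ell<\ell^*-10\log T\}$ is $O(T^{-6})$. A union bound over at most $T$ coordinates and Proposition~\ref{prop:init} prove the claim.

Let $v\in H_n\cap V_j$ with $J\le j\le\bar J$, and put $f=v-v_0$. Then $\|f\|_1\lesssim\eps_n$. This is immediate for the compound link, and it follows from Lemma~\ref{lem:inv} for the direct link.

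For $l<j$ consider the points $v-t f_{lk}\psi_{lk}$, $0\le t\le1$. They lie in $\cB\cap V_j$, at uniform distance $O(\|f\|_\infty)$ from $v_0$. Integrate Lemma~\ref{lem:score} along this segment and use \eqref{noise2} and \eqref{nearmax}. We get
\[
-10\log T\le\ell(v)-\ell(v-f_{lk}\psi_{lk})\le T\big(-cf_{lk}^2+C|f_{lk}|E_l\big),
\]
where $E_l=\sqrt{\log T/T}+2^{-l/2}\eta_l(\|f\|_\infty+\eps(j))$. Hence $|f_{lk}|\lesssim E_l$. We use this bound for $L\le l<j$. For $l<L$ we use $|f_{lk}|\lesssim2^{l/2}\|f\|_1$, and for $l\ge j$ the smoothness of $v_0$. This gives
\[
\|f\|_\infty\lesssim\sum_l2^{l/2}\max_k|f_{lk}|\lesssim2^L\eps_n+\eps(j)+\|f\|_\infty\sum_{l\ge L}\eta_l+2^{-js},
\]
with constants independent of $L$. For a large constant $L$ the third term can be absorbed on the left. We conclude that
\begin{equation}\label{supj}
\|v-v_0\|_\infty\lesssim\eps(j)\qquad\text{for all }v\in H_n\cap V_j,\ J\le j\le\bar J .
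\end{equation}

\subsection{High levels are not selected}

Consider case (A), and let $d$ be a constant to be chosen. Suppose that $v\in H_n\setminus V_{J+d}$. Let $l\ge J+d$ be its highest non-zero level, and choose $k$ with $v_{lk}\ne0$. We have
\[
|\langle v_0,\psi_{lk}\rangle|\lesssim2^{-d/2}\sqrt{\log T/T},\qquad |v_{lk}|\lesssim\sqrt{\log T/T},
\]
the second bound by \eqref{supj} with $j=l+1$. The segment from $v-v_{lk}\psi_{lk}$ to $v$ therefore stays within distance $O(\eps(l+1))=o(1)$ of $v_0$. Put $x=x_{lk}$. Along the segment, the factors $m_v(x)$ and $c_0\bar w_v(x)$ in Lemma~\ref{lem:score} equal $m_0(x)+o(1)$ and $p_0(x)m_0(x)+o(1)$. The remainder there is $o(\sqrt{\log T/T})$, because $\eta_l\le\eta_J\to0$. With $y=m_0(x)v_{lk}$ and $Z=\langle W,\psi_{lk}\rangle+p_0(x)m_0(x)\langle v_0,\psi_{lk}\rangle$, integration gives
\[
\ell(v)-\ell(v-v_{lk}\psi_{lk})=T\Big(Zy-\frac{p_0(x)y^2}2\Big)+o(\log T)\le\frac{TZ^2}{2p_0(x)}+o(\log T).
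\]
Since $\langle p_0,\psi_{lk}^2\rangle=p_0(x)+o(1)$, \eqref{noise2} bounds the right side by $(\frac32+O(2^{-d/2})+o(1))\log T$. Choose $d$ so that this is at most $\frac74\log T$ for large $n$.

On the other hand, fix $l\ge J_0$ and $k$, and condition on the other coordinates. Comparison with the atom at zero shows that the event
\[
\big\{v_{lk}\ne0,\ \ell(v)-\ell(v-v_{lk}\psi_{lk})\le\tfrac74\log T\big\}
\]
has posterior probability at most $T^{7/4}T^{-3}/(1-T^{-3})$. A union bound gives $\Pi(H_n\setminus V_{J+d}|X)\lesssim T^{-1/4}$. We now rename $J+d$ as $J$. In both cases (F) and (A) we then have $\Pi(V_J|X)\to1$ and $\Pi_n(H_n^c)\lesssim T^{-5}$.

\subsection{The gradient bound}

It remains to show that $H_n\cap V_J\subset G_n$ for large $M$. The uniform bound is \eqref{supj}. Let $l<J$ and $t=\sqrt{\log T/T}$. By \eqref{inside}, $v\pm t\psi_{lk}\in\cB$. On $\cB$, the first two derivatives of $q_v$ in the direction $\psi_{lk}$ are bounded pointwise by multiples of $1+|\psi_{lk}|$ and $1+\psi_{lk}^2$. Also $\langle\hat p,\psi_{lk}^2\rangle\lesssim1$ by \eqref{noise}. So the second derivative of $\ell$ in this direction is $O(T)$. Taylor's formula and \eqref{nearmax} give
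\[
t\,|D\ell(v)[\psi_{lk}]|\le10\log T+CTt^2,
\]
which is the required bound. \qed

\section{Proof of Proposition~\ref{prop:stein}}\label{sec:stein}

By \eqref{score} and \eqref{inverse}, $Y_v(g)=-T^{-1/2}D\ell(v)[g+\tau U_vg]$. Therefore
\begin{equation}\label{split}
\Gamma_v(g)=T^{-1/2}\dv h_v-\tau T^{-1/2}D\ell(v)[(1-P_{J_0})U_vg].
\end{equation}

\subsection{The projection error}

Functions in $G_n$ may be as rough as $v_0$. The next lemma shows that the projection error of $U_v\psi_{lk}$ is nevertheless of second order in their local oscillation. The reason is that $v$ itself lies in $V_J$.

\begin{lemma}\label{lem:proj}
Let $\delta_n=\eps_n+2^{-3J/4}$. Uniformly in $v\in G_n$, $l<J$ and $k$,
\[
\|(1-P_J)U_v\psi_{lk}\|_{(J)}\lesssim2^{-l/2}\delta_n\big(\delta_n+2^{l-J}\big).
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_{lk}$ and $v=P_Jv_0+(v-P_Jv_0)$. The first summand has wavelet coefficients $O(2^{-l'(1/2+\min(s,3/4))})$ at level $l'$. The second lies in $V_J$ and is $O(\eps_n)$. Hence $\|v^{(i)}\|_\infty\lesssim2^{iJ}\delta_n$ for $i=1,2$. The first derivatives of $e^{\pm v}$, $q_v$, $\bar q_v$ and $r_v$ are then $O(2^J\delta_n)$. Each term of $r_v$ has at least two convolution factors, and we can differentiate two of them once. So $\|r_v''\|_\infty\lesssim2^{2J}\delta_n^2$.

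Decompose $U_v\psi=y\psi-e^{-v}K$, where $y=e^{-v}r_v$ and $K=\bar q_v*(q_v\psi)$. We have $y''=-yv''+O(2^{2J}\delta_n^2)$. For a point $x$ take $g=y(x)\psi-y(x)\psi(x)v\in V_J$. On $A_x$,
\[
(y\psi-g)''=(y-y(x))\psi''+2y'\psi'-\big(y\psi-y(x)\psi(x)\big)v''+O\big(2^{l/2}2^{2J}\delta_n^2\big).
\]
Each term is $O(2^{2J}2^{l/2}\delta_n(\delta_n+2^{l-J}))$. Apply \eqref{local} with $i=2$. As $(1-P_J)(y\psi)$ vanishes outside an arc of length $O(2^{-l})$, we obtain the asserted bound for $y\psi$.

For the second part, $K'=\bar q_v'*(q_v\psi)$ and $K''=\bar q_v'*(q_v\psi)'$. Thus
\[
\|K\|_\infty\lesssim2^{-l/2},\qquad \|K'\|_\infty\lesssim2^{-l/2}2^J\delta_n,\qquad \|K''\|_\infty\lesssim2^{-l/2}2^{2J}\delta_n(\delta_n+2^{l-J}).
\]
With $\phi=e^{-v}K$ and $g=-\phi(x)v$,
\[
(\phi-g)''=-(\phi-\phi(x))v''+e^{-v}\big((v')^2K-2v'K'+K''\big).
\]
On $A_x$ this obeys the same bound as $K''$, and \eqref{local} applies again.
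\end{proof}

We have $\tau\sqrt T\eps_n\delta_n\lesssim(1+\tau2^J/\sqrt T)\log T\lesssim(1+\kappa_n)\log T$. In case (A) the last step uses that $\tau=0$ or $s>1/2$. Also $2^{-l/2}(\delta_n+2^{l-J})\lesssim T^{-c}$ for some $c>0$. So \eqref{gradcrude} and Lemma~\ref{lem:proj} give
\begin{equation}\label{err1}
\tau T^{-1/2}\big|D\ell(v)[(1-P_J)U_v\psi_{lk}]\big|=o(1+\kappa_n)\quad\text{uniformly in }l<J\text{ and }k .
\end{equation}
In case (F), or if $\tau=0$, this controls the last term of \eqref{split}. For $\tau=0$, part (c) of the proposition follows from the definition of $G_n$.

Now consider case (A) with the direct link, and fix $1/2<\rho<\min(s,1)$. By \eqref{eps} and \eqref{inside}, the functions in $G_n$ have coefficients $O(2^{-l(\rho+1/2)})$, so $G_n$ is bounded in $C^\rho$. In the notation of the last proof, $\|y\|_{C^\rho}\lesssim1$ and $\|e^{-v}K\|_{C^\rho}\lesssim2^{-l/2}$. Hence Lemma~\ref{lem:diag} applies to $U_v\psi_{lk}$. With the gradient bound in the definition of $G_n$, we get for $-1\le j<J$
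\[
T^{-1/2}\Big|\sum_{j\le l'<J}\sum_{k'}\langle U_v\psi_{lk},\psi_{l'k'}\rangle D\ell(v)[\psi_{l'k'}]\Big|\lesssim\sqrt{\log T}\sum_{l'\ge j}2^{-(\rho-1/2)|l-l'|}.
\]
Taking $j=-1$ and using \eqref{err1} proves (c). For $j=J_0$ and $l<J_1$ the right side tends to zero. So in all cases
\begin{equation}\label{gamma}
\Gamma_v(\psi_{lk})=T^{-1/2}\dv h_v+o(1+\kappa_n)\quad\text{uniformly in }l<J_1\text{ and }k .
\end{equation}
By linearity the same holds for every fixed $g\in\bigcup_jV_j$.

\subsection{The divergence and the variance}

Let $v\in\cB$. In a direction $\phi$, the derivative of $r_v$ is $q_v*(e^v\phi)$, and the derivatives of $q_v$ and $\bar q_v$ have $L^1$-norm $O(\|\phi\|_1)$. Differentiating \eqref{inverse} therefore gives
\[
\big\|D_v(U_vg)[\phi]+\phi\,U_vg\big\|_\infty\lesssim\|g\|_\infty\|\phi\|_1 .
\]
Since $\sum_{l<J_0,k}\|\psi_{lk}\|_1^2\lesssim J$, it follows that
\begin{equation}\label{div}
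\dv h_v=-\tau\sum_{l<J_0}\sum_k\langle U_vg,\psi_{lk}^2\rangle+O\big(J\|g\|_\infty\big).
\end{equation}
The first term is $O(\tau2^{J_0}\|g\|_1)$. The second is $o(\sqrt T)$ if $\|g\|_\infty\lesssim2^{J/2}$. With \eqref{gamma} this proves the bound on $\Gamma_v$ in (a). For fixed $g$, the functions $U_vg$ are equicontinuous, and $\|U_vg-U_0g\|_\infty\to0$ uniformly on $G_n$. By \eqref{trace}, $T^{-1/2}\dv h_v=\kappa_n\langle\beta,g\rangle+o(1+\kappa_n)$. This proves the first statement in (b).

Finally, $Dp_v[h]=p_vS_vh-\Delta p_v\langle p_v,S_vh\rangle$, so
\[
\Sigma_v(g)=\langle p_v,gS_vh_v\rangle-\Delta\langle p_v,g\rangle\langle p_v,S_vh_v\rangle,\qquad S_vh_v=g-\tau S_v(1-P_{J_0})U_vg .
\]
As $S_v$ and $U_v$ are bounded on $L^2$, we have $|\Sigma_v(g)|\lesssim\|g\|_2^2$. For fixed $g$, equicontinuity gives $\|(1-P_{J_0})U_vg\|_2\to0$, and $\|p_v-p_0\|_\infty\to0$ on $G_n$. Hence $\Sigma_v(g)=\sigma^2(g)+o(1)$. \qed

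\end{document}
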